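\documentclass[prd,onecolumn,nofootinbib,aps,12pt]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\alg}{{\mathcal A}}
\newcommand{\cone}{{\mathcal C}}
\newcommand{\Cov}{\mathop{\rm Cov}\nolimits}
\newcommand{\Prob}{\mathop{\rm Prob}\nolimits}

\begin{document}

\title{Why Boltzmann Brains Leave No Records \\ In the De~Sitter Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that Boltzmann Brains do not arise in the de~Sitter vacuum because a stationary wave function cannot branch.
We test this claim in quantum field theory on a fixed de~Sitter background, taking a branch to be an alternative that is recorded in separated regions of space.
Using only locality, de~Sitter symmetry and the Gibbons-Hawking temperature, we bound the correlation between a localized event and every possible distant record of it.
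The bound holds with arbitrary interactions, and it does not weaken as the event becomes improbable.
In any theory, a small region can have a faithful distant record only of an event that is shared by a whole sphere of other regions.
If correlations decay at any exponential rate, no event at all has an accurate separated record, and after a local disturbance of finite energy the expected number of recorded fluctuations along a geodesic is finite over infinite time.
Stationarity alone does not imply these conclusions: the exactly stationary vacuum of a sufficiently light free field branches repeatedly, with lasting records of arbitrarily high redundancy.
\end{abstract}

\maketitle

\section{Introduction}

A universe with a stable positive cosmological constant spends an infinite time at the temperature $T=H/2\pi$, where $H$ is the asymptotic Hubble parameter~\cite{GH}.
If thermal fluctuations assemble observers at any nonzero rate, those observers eventually outnumber the ones who descend from a hot Big Bang.
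This is the Boltzmann Brain problem~\cite{DKS,AS,BF}, and it threatens even ordinary $\Lambda$CDM cosmology.

Boddy, Carroll and Pollack (BCP) proposed a way out within Everettian quantum mechanics~\cite{BCP1,BCP2}.
When Hilbert space is infinite-dimensional, each horizon patch relaxes to a stationary state.
A stationary state, they argued, does not branch, so nothing comes into existence in it.
The absence of Boltzmann Brains from the empty vacuum remains a live option in quantum cosmology~\cite{NU}, but the argument has two gaps.

The first is that stationary states do contain decoherent histories full of activity, as Lloyd has shown~\cite{Lloyd}.
BCP responded with the tentative conjecture that one should count only objectively defined branchings, and pointed to redundant records~\cite{RZZ} as a possible definition.
They did not determine whether the vacuum has such records.
It might, since a thermal patch could be entangled with records located elsewhere, a possibility raised by Bennett and Riedel (see \cite{Carroll}).
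The second gap is that the vacuum is only approached asymptotically.
Cosmic no-hair theorems control individual correlation functions in perturbation theory~\cite{Hollands,MM}.
Counting observers requires control of all possible events at once, with an error that can be summed over eternity.

In this article we close both gaps for quantum fields on a fixed de~Sitter background.
Consider an event $E$ of probability $p$ in a ball of radius $r$, and any would-be record $F$ in a second ball a distance $D\gg r$ away, with $D<H^{-1}$.
If the theory's correlations decay at least as fast as $e^{-\Delta Ht}$, we will prove that in the vacuum
\be
  P(E|F)\,P(F|E)\;\leq\; p+O\!\left(\frac{r}{\Delta\, D}\right),
  \label{headline}
\ee
with an explicit coefficient that is the same for all theories.
A faithful record would make the left side close to one.
A version of the bound survives with no assumption about decay.
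We then show that a state prepared locally with finite energy produces only finitely many recorded fluctuations, on average, along a geodesic.

Bounds on vacuum correlations have a long history.
Fredenhagen's bound~\cite{Fredenhagen} is also relative to the size of the fluctuations, and it has recently been joined by estimates of the maximal correlation between Hermitian observables of massive free fields~\cite{YHH}.
Those results rest on a mass gap in Minkowski space; see \cite{Jakel} for a modular approach.
De~Sitter space has no positive Hamiltonian, and a realistic theory contains photons, so a different mechanism is needed.
Ours is that a localized event and its record would have to define a nearly Lorentz-invariant vector.

The results support the conclusion of BCP, but not their reason for it.
Section~\ref{branch} exhibits a de~Sitter vacuum that is exactly stationary and branches anyway.

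\section{Records in Everettian Quantum Mechanics}

An event is a projection operator $E$, taken in the Heisenberg picture.
In a state $\psi$ it has probability $p=\|E\psi\|^2$.
There are at least three senses in which one might say that $E$ has left its mark on the wave function:
\begin{itemize}
\item \textbf{Consistency.} The event belongs to a set of histories whose state vectors are mutually orthogonal.

\item \textbf{One-way witnesses.} Some event $F$ in another region implies it, $P(E|F)\approx 1$.

\item \textbf{Records.} Some event $F$ in another region occurs if and only if it does, $F\psi\approx E\psi$.
\end{itemize}

The first two notions exclude nothing.
The pair $\{E,1-E\}$ is always consistent.
Redhead showed that the Reeh-Schlieder property gives every local event an arbitrarily good one-way witness in every spacelike region~\cite{Redhead}.
The third notion is the one realized by measurements, and it underlies Riedel's definition of branches~\cite{Riedel}; see \cite{RZZ,Strasberg} for records of histories.
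We adopt it as a \emph{necessary} condition for branching.
Only two records will be needed.
The first may be the event itself, or a later trace of it, since two faithful records of the same history also record each other.

Exact records are an idealization, so we need a measure of error.
For commuting projectors, $\|(E-F)\psi\|^2$ is the probability that they disagree.
We define
\be
  \delta=\frac{\|(E-F)\psi\|^2}{p(1-p)} .
  \label{delta}
\ee
The denominator is essential.
Take a toy state of two qubits, $\sqrt{1-p-p'}\,|00\rangle+\sqrt{p}\,|11\rangle+\sqrt{p'}\,|01\rangle$, and let $E$ and $F$ project the first and second qubit onto $|1\rangle$.
The second qubit is a good record when false alarms are rare compared with true ones, $\delta\approx p'/p\ll1$.
Small absolute error would mean nothing, because the ``record'' $F=0$ is wrong only with probability $p$.
That useless choice has $\delta\approx 1$.
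For the same reason, a correlation bound with an additive error says nothing about Boltzmann Brains, whose probability will be far below the error.

\section{Records and De Sitter Space}

We set $H=1$ and represent de~Sitter space as $-X_0^2+X_1^2+\cdots+X_4^2=1$.
A static patch is any isometric image of $W=\{X_1>|X_0|\}$, and the opposite patch is $W'=\{X_1<-|X_0|\}$.
We use the axioms of Borchers and Buchholz~\cite{BB}:
\begin{enumerate}
\item Regions carry von~Neumann algebras $\alg(\cdot)$ of observables, which grow with the region and commute at spacelike separation. The translates of any one local algebra generate them all.
\item A continuous unitary representation $U$ of $SO_0(1,4)$ acts covariantly on these algebras, and leaves invariant a cyclic vector $\Omega$, the vacuum.
\item In every static patch, $\Omega$ is thermal (KMS) at temperature $1/2\pi$.
\end{enumerate}
Write $K_m$ for the generator of boosts in the direction $m$ and $J_{ij}$ for rotations.
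Then $K\equiv K_1$ is the static Hamiltonian of $W$.
The following consequences are proved in \cite{BB}.
The vacuum is cyclic for every local algebra.
There is an antiunitary $\Theta$, with $\Theta\Omega=\Omega$ and $\Theta K\Theta=-K$, that implements $(X_0,X_1)\to-(X_0,X_1)$ on the algebras of static patches and satisfies
\be
  e^{-\pi K}A\Omega=\Theta A^\dagger\Omega,\qquad A\in\alg(W).
  \label{kms}
\ee

Some of our results need one more property.
We say that a theory \emph{clusters at rate} $\Delta$, with $0<\Delta\leq1$, if for all $w,w'$ in some dense subspace of $\Omega^\perp$,
\be
  |\langle w'|U(g)|w\rangle|\leq C_{w,w'}\,(g^0{}_0)^{-\Delta},\qquad g\in SO_0(1,4).
  \label{cluster}
\ee
For a static time translation, $g^0{}_0=\cosh t$.
No uniformity of the constants is assumed.
A free scalar of mass $m>0$ clusters at every rate below $3/2-{\rm Re}\sqrt{9/4-m^2}$, and exponential decay of this kind persists in perturbation theory~\cite{Hollands,MM}.

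We also need to say what it means for two regions to be separated.
For $0<\theta<\pi/2$, let
\be
  \cone_\theta=\{X_1\sin\theta-|X_\perp|\cos\theta>|X_0|\},\qquad X_\perp=(X_2,X_3),\qquad \alpha\equiv\frac\pi2-\theta .
\ee
This is a cone of half-angle $\theta$.
It stays inside $W$ when rotated by up to $\alpha$ in the space spanned by $X_1,X_2,X_3$, and every compact subset of $W$ lies in some such cone.
Let $\alg(\cone_\theta)$ be the intersection of the algebras of all static patches containing it.
Two regions are \emph{$\theta$-separated} if an isometry takes the first into $\cone_\theta$ and the second into $W'$.

This definition covers the cases of interest.
On a spatially flat slice, take a ball of radius $r<1$, and a second ball of radius at most $1$ whose nearest point is a distance $D>r$ from the center of the first.
Their domains of dependence are $\theta$-separated with
\be
  \sin\theta\leq\frac{3r}{2c},\qquad c=\min(D,1).
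  \label{balls}
\ee
To check this, use conformal coordinates $(\eta,{\bf x})$ with the slice at $\eta=-1$.
Center the first ball at $c\,{\bf e}_1$, and put the second inside the unit ball about $-L{\bf e}_1$, where $L=1+D-c\geq1$.
The functions $\ell_y=(\eta^2-|{\bf x}-y{\bf e}_1|^2)/(-\eta)$ are null linear combinations of $X_0,X_1,X_4$.
We may therefore choose a frame in which $X_1-X_0$ and $X_1+X_0$ are positive multiples of $\ell_1$ and $-\ell_{-L}$.
The second ball then lies in $W'$.
The tips of the first ball's diamond, at $\eta=-1\pm r$, have $X_\perp=0$, and their static times differ by an amount $t_0$ with
\be
  e^{2t_0}=\frac{(c+L)^2-(1-r)^2}{(c+L)^2-(1+r)^2}\cdot\frac{(1+r)^2-(1-c)^2}{(1-r)^2-(1-c)^2}\leq\left(\frac{c+r}{c-r}\right)^3 .
\ee
(The first factor is largest at $L=1$, where everything factorizes.)
After a time translation the tips are at $\pm t_0/2$, on the boundary of the cone with $\sin\theta=\tanh(t_0/2)$.
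Cones are causally convex, so this one contains the diamond, and $\tanh(\frac32x)\leq\frac32\tanh x$ gives (\ref{balls}).

High redundancy forces separation.
Among $R$ disjoint balls of radius less than $1$, let the smallest have radius $r$.
If all the others come within $D$ of its center, comparing volumes gives $R\leq(D/r+2)^3$.
So many small records always include a pair with small $\theta$.

Now let $A\in\alg(W)$ be Hermitian, with nonzero variance, and define
\be
  v=(A-\langle A\rangle)\Omega,\qquad \xi=e^{-\pi K/2}v,\qquad \sigma=\|v\|,\qquad \rho=\|\xi\|/\sigma .
\ee
Brackets without a label denote vacuum expectation values.
Equation~(\ref{kms}) gives $\Theta\xi=\xi$, so the distribution of $K$ in $\xi$ is even, and
\be
  \|e^{-sK}v\|^2=\langle\xi|\cosh[(\pi-2s)K]|\xi\rangle\leq\sigma^2,\qquad 0\leq s\leq\pi .
  \label{strip}
\ee
For Hermitian $B\in\alg(W')$ the same holds with $K\to-K$.
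Since $\Cov(B,A)=\langle\xi_B|\xi\rangle$, we have $|\Cov(B,A)|\leq\rho\,\sigma\sigma_B$, and hence $\|(A-B)\Omega\|^2\geq(1-\rho^2)\sigma^2$.\footnote{The quantity $(1-\rho^2)\sigma^2$ is the Wigner-Yanase skew information~\cite{WY} of $A$ in the thermal state.}
For projectors $E\in\alg(W)$ and $F\in\alg(W')$ we likewise have $\langle EF\rangle^2\leq\langle F\rangle(p^2+\|\xi\|^2)$.
Therefore
\be
  \delta\geq1-\rho^2,\qquad P(E|F)\,P(F|E)\leq p+\rho^2 .
  \label{records}
\ee
A single number, $\rho$, limits every record that could be stored anywhere in $W'$.

Let $\Pi$ project onto vectors invariant under the rotations $SO(3)$ of $(X_1,X_2,X_3)$, and let $q=\|\Pi v\|^2/\sigma^2$.
This is the correlation coefficient between $A$ and its own rotated copy, averaged over rotations.
Our main result is the following.

\medskip
\noindent\textbf{Theorem 1.}
\emph{Let $A\in\alg(\cone_\theta)$ be Hermitian, and put $z=1-2\theta/\pi$ and $b=z^2/(1-z^2)$.
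In every theory satisfying the three axioms,}
\be
  \rho^2\leq q+\frac{\pi}{\sqrt{3b}}+2\tan^2\theta .
  \label{thma}
\ee
\emph{If the theory clusters at rate $\Delta$, then with $\lambda=\Delta(2-\Delta)$,}
\be
  1-\rho^2\geq\gamma\equiv\frac{b\lambda}{(1+b\lambda)(1+2\tan^2\theta)}>0 .
  \label{thmb}
\ee

The proof has four steps.
The first uses analytic continuation in the modular parameter, a method taken from Sec.~6 of \cite{BB}.
Related identities appear in \cite{BDL} and in the theory of crown domains~\cite{KS,FNO}.

\textbf{Localization makes $\xi$ analytic.}
We claim that for every unit vector $m$ in the span of the first three axes, and for $j=2,3$,
\be
  \|e^{\pm\alpha K_m}\xi\|\leq\sigma,\qquad \|e^{\pm aJ_{1j}}\xi\|\leq\sigma,\qquad \sinh a\equiv\cot\theta .
  \label{analytic}
\ee
By the axial symmetry of the cone it suffices to treat $m$ in the $(1,2)$ plane and $J\equiv J_{12}$.
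Let $(Z,\tilde Z)$ be either $(J,K_2)$ or $(K_2,J)$, so that $e^{itK}Ze^{-itK}=Z\cosh t\pm\tilde Z\sinh t$.
The operator $e^{i\beta Z}Ae^{-i\beta Z}$ belongs to $\alg(W)$ for $|\beta|\leq\alpha$ when $Z=J$.
It does so for $|\beta|\leq a$ when $Z=K_2$, because on the cone
$|X_0|\cosh a+|X_2|\sinh a\leq|X_0|/\sin\theta+|X_\perp|\cot\theta<X_1$.
In these ranges (\ref{strip}) shows that $V=e^{itK}e^{i\beta Z}v$ is analytic for $0<{\rm Im}\,t<\pi$ and has norm at most $\sigma$.
Applied to differences, it shows that $V$ is continuous in $\beta$.
For real $t$ and any smooth vector $\Phi$ of the representation,
\be
  \partial_\beta\langle\Phi|V\rangle=i\cosh t\,\langle Z\Phi|V\rangle\pm i\sinh t\,\langle\tilde Z\Phi|V\rangle .
  \label{weak}
\ee
After integration over $\beta$, both sides are analytic in the strip and continuous up to its edge, so (\ref{weak}) holds at $t=is$ as well.

We will use one elementary fact.
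Suppose that a continuous family with $\|V(\tau)\|\leq\sigma$ obeys $V'=-YV$ when tested against smooth vectors, where $Y$ is a Hermitian generator.
Smooth vectors form a core for $Y$, so we may also test against vectors on which $|Y|\leq M$.
On that subspace the equation integrates to $V(\tau)=e^{-\tau Y}V(0)$.
Letting $M\to\infty$ gives $\|e^{-\tau Y}V(0)\|\leq\sigma$.
With $Z=K_2$ and $t=i\pi/2$, this proves the second bound in (\ref{analytic}).

For the first bound, consider $V=e^{i\chi J}e^{-sK}e^{i\beta J}v$, with $0<s<\pi$ and $|\beta|\leq\alpha$.
The real span of $iJ$, $K$, $K_2$ is a copy of $\mathfrak{so}(3)$, the rotation algebra of the Euclidean section.
Regard $(\chi,s,\beta)$ as the Euler angles of an element $g$ of the corresponding rotation group.
Equation~(\ref{weak}), together with the evident derivatives in $\chi$ and $s$, says that $dV=(dg\,g^{-1})V$ against smooth vectors.
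Let $g_0$ have angles $(0,\pi/2,0)$, where $V=\xi$, and follow the curve $g(\tau)=\exp(-\tau K_m)\,g_0$ for $|\tau|\leq\alpha$.
If $n$ is the pole fixed by $iJ$, then $s$ and $\beta$ are the polar angle and, up to a sign and a constant, the longitude of $g^{-1}n$.
That point remains within an angle $\alpha$ of its starting place on the equator.
The curve thus stays in the range $0<s<\pi$, $|\beta|\leq\alpha$.
Along it $V'=-K_mV$, which proves the first bound.

\textbf{The anisotropic part of $\xi$ is small.}
From (\ref{analytic}),
\be
  \langle\xi|\cosh(2aJ_{1j})-1|\xi\rangle\leq(1-\rho^2)\sigma^2 .
  \label{coshJ}
\ee
The spectrum of $J_{1j}$ consists of integers and $\cosh2a-1=2\cot^2\theta$.
The component of $\xi$ with $J_{1j}\neq0$ therefore has squared norm at most $\frac12\tan^2\theta\,(1-\rho^2)\sigma^2$.
In the representation of spin $l\geq1$, the unit vectors annihilated by $J_{12}$ and by $J_{13}$ have overlap $|P_l(0)|\leq\frac12$, where $P_l$ is a Legendre polynomial.
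So the projectors onto $J_{12}\neq0$ and $J_{13}\neq0$ sum to at least $\frac12(1-\Pi)$, and
\be
  \|(1-\Pi)\xi\|^2\leq2\tan^2\theta\,(1-\rho^2)\sigma^2 .
  \label{aniso}
\ee

\textbf{The isotropic part is small or nearly boost-invariant.}
Let $u=\Pi\xi$.
Then $e^{-\alpha K}u$ is an average of rotated copies of the vectors $e^{-\alpha K_m}\xi$, so its norm is at most $\sigma$.
Now restrict $U$ to the Lorentz group $SO_0(1,3)$ that fixes $X_4$.
By the Bochner-Godement theorem and the list of spherical unitary representations of this group~\cite{Wolf,Knapp}, any rotation-invariant vector satisfies
\be
  \langle u|e^{itK}|u\rangle=\int d\nu(\mu)\,\varphi_\mu(t),\qquad \varphi_\mu(t)=\frac{\sinh\mu t}{\mu\sinh t},\qquad \mu\in[0,1]\cup i\mathbb{R}_+,
  \label{spherical}
\ee
for a positive measure $\nu$ of total mass $\|u\|^2$.
Each $\varphi_\mu$ is the characteristic function of a probability distribution, and is analytic for $|{\rm Im}\,t|<\pi$.
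The distribution of $K$ in $u$ is the mixture of these.
By positivity we may compute its moments under the integral, and find $\|Ku\|^2=\frac13\int(1-\mu^2)\,d\nu$ and $\|e^{-\alpha K}u\|^2=\int\varphi_\mu(2i\alpha)\,d\nu$.
Since $2\alpha=\pi z$, Euler's product for the sine gives
\be
  \varphi_\mu(2i\alpha)=\frac{\sin\pi z\mu}{\mu\sin\pi z}=\prod_{n\geq1}\left(1+\frac{(1-\mu^2)z^2}{n^2-z^2}\right)\geq1+b(1-\mu^2).
\ee
We conclude that
\be
  \|u\|^2+3b\,\|Ku\|^2\leq\sigma^2 .
  \label{iso}
\ee

\textbf{Combining the two parts.}
Write $v-\xi=Kf$, where $f=\frac\pi2\int_0^1e^{\pi yK/2}\xi\,dy$.
By (\ref{strip}), $\|f\|\leq\pi\sigma/2$.
Then
\be
  \|u\|^2=\langle u|\Pi v\rangle-\langle Ku|f\rangle\leq\frac12\|u\|^2+\frac12q\sigma^2+\frac{\pi\sigma^2}{2\sqrt{3b}} .
\ee
Adding (\ref{aniso}) to the resulting bound on $\|u\|^2$ proves (\ref{thma}).

Finally, assume clustering, and let $w$ be in the dense subspace of (\ref{cluster}).
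Rotations do not change $g^0{}_0$, so the function (\ref{spherical}) for $\Pi w$ is $O(e^{-\Delta t})$.
Imaginary $\mu$ contribute $O(te^{-t})$, while each real $\mu>0$ contributes a positive term of order $e^{-(1-\mu)t}$.
The measure therefore has no weight on $\mu>1-\Delta$, and the function is at most $\varphi_{1-\Delta}(t)\|\Pi w\|^2$.
This inequality passes by density to every rotation-invariant vector in $\Omega^\perp$, including $u$.
Expanding at $t=0$ gives $3\|Ku\|^2\geq\lambda\|u\|^2$.
Equations~(\ref{aniso}) and (\ref{iso}) now yield $\rho^2\leq(1+b\lambda)^{-1}+2\tan^2\theta\,(1-\rho^2)$, which is (\ref{thmb}).
This completes the proof.

Let us see what the theorem means.
In a clustering theory, no event has a $\theta$-separated record with error below $\gamma$, whatever its probability.
For small $\theta$ we have $1-\gamma\approx4\theta/\pi\lambda$, so (\ref{balls}) and (\ref{records}) give (\ref{headline}).
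As an example, take $\Delta=1$, a ball of radius $10$~cm, and a record that may fill a Hubble-sized ball starting $1$~km from its center.
Then $P(E|F)P(F|E)\leq p+2\times10^{-4}$.
Pooling many weak records within the second ball does not help, since $F$ was arbitrary.

Without clustering, (\ref{thma}) reads $\rho^2\leq q+O(\sqrt\theta)$, and in the same example $\rho^2\leq q+0.03$.
For a rare event, $q$ is essentially the probability, given the event, that an exact copy of it occurs at a randomly rotated position and orientation.
A brain could be well recorded only if its presence implied copies of it all over a sphere.
One can bound $q$ with no dynamical input.
If $E$ specifies an orientation well enough that $N$ rotated copies $E_i$ are mutually exclusive, then $\|\Pi E\Omega\|^2\leq\|\frac1N\sum_iE_i\Omega\|^2=p/N$, and so $q\leq1/N$.

Some separation is needed in any result of this kind, since the vacuum can be maximally correlated across touching regions~\cite{SW}.
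The theorem says that the entanglement between a patch and its exterior does not supply records of events localized well inside the patch.

\section{Approaching the Vacuum}

Our universe is not in the vacuum, and it contains many recorded events.
The cosmological question is whether the supply runs out.

Follow the geodesic at the center of $W$.
Fix a cone $\cone_{\theta_0}$, which may contain as large a compact part of the patch as we like, and let $\alg_t=e^{itK}\alg(\cone_{\theta_0})e^{-itK}$ be the observables in it at time $t$.
For a normalized state $\psi$, define
\be
  d(t)=\sup_{Q}\Big|\,\|Q\psi\|-\|Q\Omega\|\,\Big| ,
\ee
where the supremum is over all projectors in $\alg_t$.
At the times $t=nt_*$, $n=1,2,\ldots$, choose any events $E_n\in\alg_{t}$ with probabilities $p_n\leq\frac12$ in $\psi$.
We call these \emph{recorded fluctuations} if each has a $\theta$-separated record $F_n\in\alg_t$ whose error in $\psi$ is at most some fixed $\delta<\gamma$.
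Their expected number is $\sum_np_n$.\footnote{A single $E_n$ can be the union of many mutually exclusive alternatives, such as all possible brains. If these are recorded in the same pair of regions, the probability of disagreement for the union is at most the sum of the individual ones.}

\medskip
\noindent\textbf{Theorem 2.}
\emph{Suppose the theory clusters at rate $\Delta$.
Then $d(t)\to0$ for every state in the vacuum Hilbert space.
If $\psi=B\Omega$, with $B\in\alg(\cone_{\theta_1})$ for some $\theta_1$, then every sequence of recorded fluctuations obeys}
\be
  \sum_{n=1}^\infty p_n\leq\frac{C}{\Delta\,t_*\,(\sqrt\gamma-\sqrt\delta)^2}\Big(1+\langle\psi|\,|K|\,|\psi\rangle+\ln\|B\|\Big),
  \label{total}
\ee
\emph{where $C$ depends only on $\theta_0$ and $\theta_1$.}
\medskip

The operator $B$ can act in the observer's own past, creating any excitation of finite static energy.
In the proof, $C$ denotes constants that depend at most on $\theta_0$ and $\theta_1$.

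\textbf{Correlations decay uniformly.}
We use a theorem of Cowling, Haagerup and Howe~\cite{CHH}.
Suppose a unitary representation of $SO_0(1,2)$ has a dense subspace whose matrix coefficients are in $L^{2+\epsilon}$ for all $\epsilon>0$.
Then any two unit eigenvectors of the rotation generator satisfy $|\langle w'|e^{itK}|w\rangle|\leq\Xi(t)$, where $\Xi(t)\leq{\rm const}\,(1+t)e^{-t/2}$ is the Harish-Chandra function.

Haar measure on this group grows as $\sinh t\,dt$.
By (\ref{cluster}), the hypothesis holds for the $k$th tensor power of $\Omega^\perp$, where $k=\lceil1/2\Delta\rceil\leq1/\Delta$.
Applying the theorem to $w^{\otimes k}$ and $w'^{\otimes k}$ gives $|\langle w'|e^{itK}|w\rangle|\leq Ce^{-\Delta t/4}$ for unit eigenvectors of $J$ in $\Omega^\perp$.

For Hermitian $A\in\alg(\cone_\theta)$, expand $\xi=\sum_n\xi_n$ in eigenvectors of $J$.
Equation~(\ref{coshJ}) and $a\geq\alpha$ give $\|J\xi\|^2\leq\sigma^2/2\alpha^2$.
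By Cauchy-Schwarz, $\sum_n\|\xi_n\|\leq\sigma+(\pi/\sqrt3)\|J\xi\|\leq3\sigma/\alpha$.
The same applies to a Hermitian $Y$ in an opposite cone $-\cone_{\theta'}\subset W'$.
Summing over components,
\be
  |\Cov(Y,e^{itK}Ae^{-itK})|=|\langle\xi_Y|e^{itK}|\xi\rangle|\leq\frac{C}{\alpha\alpha'}\,e^{-\Delta t/4}\,\sigma_Y\sigma_A .
  \label{uniform}
\ee

\textbf{The disturbance can be moved behind the horizon.}
Put $\tilde B=\Theta B^\dagger\Theta$.
It is localized in $-\cone_{\theta_1}$, and $\tilde B\Omega=e^{-\pi K}\psi$.
For an energy cutoff $\omega>0$, let
\be
  h(s)=\frac{\sin\omega s}{\pi s}\,e^{-s^2/2},\qquad \hat h(x)=\int h(s)e^{isx}ds=\Prob(|x+G|\leq\omega),
\ee
where $G$ is a standard Gaussian variable.
Define
\be
  B_\omega=\int ds\,h(s+i\pi)\,\tilde B_s,\qquad \tilde B_s=e^{isK}\tilde Be^{-isK}.
\ee
Shifting the contour shows that $\psi_\omega\equiv B_\omega\Omega=\hat h(K)\psi$.
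Consequently
\be
  e_\omega^2\equiv\|\psi-\psi_\omega\|^2\leq\Prob(|K+G|>\omega),
\ee
where $K$ has its distribution in $\psi$ and $G$ is independent of it.

With $\kappa=\tan(\alpha/2)$, a cone is the region $(X_1\mp X_0)-\kappa^2(X_1\pm X_0)>2\kappa|X_\perp|$.
Time translation by $s$ multiplies $X_1\pm X_0$ by $e^{\pm s}$, so the translated cone lies within the cone of parameter $e^{-|s|}\kappa$.
The product $\tilde B_s^\dagger\tilde B_{s'}$ is therefore localized in an opposite cone with $\alpha'=\alpha_1e^{-|s|-|s'|}$.
Apply (\ref{uniform}) to its real and imaginary parts, and integrate using $|h(s+i\pi)|\leq Ce^{\pi\omega-s^2/2}$.
For every projector $Q\in\alg_t$, the result is
\be
  |\Cov(B_\omega^\dagger B_\omega,Q)|\leq M\|Q\Omega\|,\qquad M=C\|B\|^2e^{2\pi\omega-\Delta t/4}.
\ee
Since $Q$ commutes with $B_\omega$, this covariance equals $\|Q\psi_\omega\|^2-\|\psi_\omega\|^2\|Q\Omega\|^2$.
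Factoring the difference of squares shows that $\|Q\psi_\omega\|$ and $\|\psi_\omega\|\|Q\Omega\|$ differ by at most $M/\|\psi_\omega\|$.
Hence $d(t)\leq2e_\omega+2M$ when $e_\omega\leq\frac12$, and the same bound is trivial otherwise.
Choosing $\omega=\Delta t/16\pi$, and recalling that $d\leq1$, we obtain
\be
  d(t)^2\leq8\Prob\left(|K+G|>\frac{\Delta t}{16\pi}\right)+\min\left(1,\,C\|B\|^4e^{-\Delta t/4}\right).
  \label{dbound}
\ee
The right side decreases to zero.
The states $B\Omega$ are dense, and $d$ changes by at most $\|\psi-\psi'\|$ when $\psi$ is replaced by $\psi'$.
So $d(t)\to0$ for all states.

\textbf{Recorded events are limited by the distance from the vacuum.}
Let $E,F\in\alg_t$ be a recorded pair, and put $\sigma_\psi=\|E\psi\|\,\|(1-E)\psi\|=\sqrt{p(1-p)}$.
The corresponding vacuum quantity satisfies $\sigma\geq\sigma_\psi-2d$.
Since $(E-F)^2$ is a projector, $\|(E-F)\Omega\|\leq\sqrt\delta\,\sigma_\psi+d$.
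Theorem~1 says that $\|(E-F)\Omega\|\geq\sqrt\gamma\,\sigma$.
Together these give $(\sqrt\gamma-\sqrt\delta)\sigma_\psi\leq3d$, and so
\be
  p_n\leq\frac{18\,d(nt_*)^2}{(\sqrt\gamma-\sqrt\delta)^2}.
\ee
The sum over $n$ of the right side of (\ref{dbound}) is at most $1/t_*$ times its integral over $t>0$.
That integral is at most $(C/\Delta)(1+\langle\psi|\,|K|\,|\psi\rangle+\ln\|B\|)$, which proves (\ref{total}).

The Boltzmann Brain problem arises from multiplying a small constant rate by an infinite time.
For recorded events there is no such constant rate, and the total is controlled by the disturbance we started with.

\section{Can a Stationary State Branch?}\label{branch}

One might suspect that all of this effort was unnecessary, and that stationarity would have been enough.
To see that it is not, consider a free scalar with $m^2=\epsilon(3-\epsilon)$ and small $\epsilon>0$.
Its Bunch-Davies vacuum is exactly de~Sitter invariant, and its Hilbert space is infinite-dimensional.
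Such a field is known to behave like a classical random process on large scales~\cite{SY}, and Nelson and Riedel have found redundant records of a massless field when inflation is followed by deceleration~\cite{NR}.
We now show that records form in the stationary vacuum itself.

Use flat coordinates with scale factor $e^t$.
Take smooth functions $f_1,\ldots,f_R$ of unit integral, supported in disjoint closed balls within the shell $\frac12<|{\bf x}|<1$.
Fix numbers $s_1<\cdots<s_n$ and put $t_i=s_i/\epsilon$.
For $t\geq t_i$, define
\be
  Z_{ij}(t)=\frac{e^{\epsilon(t-t_i)}}{\mathcal N}\int d^3x\;e^{3t_i}f_j(e^{t_i}{\bf x})\,\phi(t,{\bf x}),
\ee
with the normalization $\mathcal N$ given below.
At time $t_i$, this is an average of the field over a ball inside the horizon of an observer at the origin.
Later it is an average over the same comoving ball.
For small $\epsilon$ all $nR$ balls are disjoint, so the $Z_{ij}(t)$ commute at equal times.
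Let $F^\pm_{ij}(t)$ project onto $\pm Z_{ij}(t)>0$.
A sequence of signs $\vec\varsigma$ defines a history, and $R$ candidate records of it at any time $t\geq t_n$:
\be
  \Psi_{\vec\varsigma}=F^{\varsigma_n}_{n1}(t_n)\cdots F^{\varsigma_1}_{11}(t_1)\,\Omega,\qquad
  {\mathcal F}^{(j)}_{\vec\varsigma}(t)=\prod_iF^{\varsigma_i}_{ij}(t).
\ee

\medskip
\noindent\textbf{Theorem 3.}
\emph{Fix $n$ and $R$.
As $\epsilon\to0$, $\|{\mathcal F}^{(j)}_{\vec\varsigma}(t)\Omega-\Psi_{\vec\varsigma}\|\to0$ for every $j$ and $\vec\varsigma$, uniformly in $t\geq t_n$.
The weight $\|\Psi_{\vec\varsigma}\|^2$ tends to the probability of the signs $\vec\varsigma$ for a centered Gaussian vector with covariance $e^{-|s_i-s_{i'}|}$, which is positive for every $\vec\varsigma$.}
\medskip

To prove this, write the one-particle space as $L^2(d^3k/(2\pi k)^3)$.
The mode function, multiplied by $k^{3/2}$, is $\frac{\sqrt\pi}{2}y^{3/2}H^{(2)}_{3/2-\epsilon}(y)$ with $y=ke^{-t}$.
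The small- and large-argument expansions of the Hankel function show that it equals $c_\epsilon y^\epsilon[1+r_\epsilon(y)]$, where $|c_\epsilon|^2\to\frac12$, and $|r_\epsilon(y)|\leq Cy$ for all $y>0$ uniformly in $\epsilon\leq\frac14$.
Set ${\mathcal N}^2=|c_\epsilon|^2/4\pi^2\epsilon$ and ${\bf y}_i={\bf k}e^{-t_i}$.
Then $Z_{ij}(t)\Omega$ has the wave function
\be
  \frac{c_\epsilon}{\mathcal N}\,y_i^\epsilon\,\hat f_j({\bf y}_i)\left[1+r_\epsilon(y_ie^{t_i-t})\right].
\ee
Compare this with the vector $\zeta_i$ whose wave function is $(c_\epsilon/{\mathcal N})y_i^\epsilon$ for $y_i<1$ and zero otherwise.
The difference is $O(y_i/{\mathcal N})$ for $y_i<1$ and falls rapidly for $y_i>1$, uniformly in $t\geq t_i$.
This estimate and a direct integration give
\be
  \|Z_{ij}(t)\Omega-\zeta_i\|=O(\sqrt\epsilon),\qquad \langle\zeta_i|\zeta_{i'}\rangle=e^{-|s_i-s_{i'}|}.
  \label{zeta}
\ee

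Now take two families $\vec Z=(Z_{ij}(t))_{i\leq l}$ and $\vec Z'=(Z_{ij'}(t'))_{i\leq l}$, with $t,t'\geq t_l$.
Each is a commuting Gaussian family.
By (\ref{zeta}), both distributions converge in total variation to the same nondegenerate Gaussian.
For linear fields with one-particle vectors $w$ and $w'$, the Weyl relations give
\be
  \|(e^{i\phi(w)}-e^{i\phi(w')})\Omega\|^2=2-2e^{-\|w-w'\|^2/2}\cos{\rm Im}\langle w|w'\rangle .
\ee
It follows that $\|[g(\vec Z)-g(\vec Z')]\Omega\|\to0$ for every trigonometric polynomial $g$.
These are dense in $L^2$ of the limiting Gaussian, so the same holds when $g$ is the indicator of an orthant.
Thus $\prod_{i\leq l}F^{\varsigma_i}_{ij}(t)\Omega$ is asymptotically independent of $j$ and $t$.
Setting $j=1$ and $t=t_l$, splitting off the factor with $i=l$, and inducting on $l$ identifies it with the history vector.
The weights follow from the limiting distribution, and the theorem is proved.

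This vacuum does everything we ask of Everettian branching.
Each branch splits in two at every step, the outcomes change with time, and the whole history remains recorded in $R$ disjoint regions forever after.
There is no conflict with (\ref{thma}), because the recorded quantity is shared by all nearby regions and $q\approx1$.

The example also shows that the dependence of (\ref{thmb}) on $\Delta$ is optimal.
The commuting observables $A=\sin Z_{11}(t_1)$ and $B=\sin Z_{12}(t_1)$ are $\theta$-separated for a fixed $\theta$, and their variances tend to a positive constant.
By (\ref{zeta}), $\|(A-B)\Omega\|^2=O(\epsilon)$.
The theory clusters at every rate $\Delta<\epsilon$, so no universal lower bound on $1-\rho^2$ can vanish more slowly than linearly in $\Delta$.

We can now return to Lloyd's histories.
They are consistent, but in a clustering theory none of them, other than those of weight zero or one, is accurately recorded in a $\theta$-separated pair of regions.
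Allowing records that exist only within an earlier branch does not evade this, since the first split in any tree of branches is a split of $\Omega$ itself.
If branching requires such records, the vacuum has a single branch.

That condition is an interpretive premise, and we have not derived it.
Someone who counts every local pattern with a nonzero expectation value as an observer~\cite{Page} will still find Boltzmann Brains.
The criterion also discards, in any state, an alternative so improbable that its would-be records are dominated by false alarms.
Our count follows one geodesic and is not a measure over a multiverse.
Finally, we have held the geometry fixed, so the theorems do not address horizon complementarity with a finite-dimensional Hilbert space, where recurrences are expected~\cite{DKS}.

Within these limits, the question posed by BCP has a definite answer.
A stationary state can branch, and the de~Sitter vacuum of a light field does.
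Locality and de~Sitter symmetry nevertheless prevent any vacuum from holding a faithful distant record of an isolated, localized object such as a brain.

\begin{thebibliography}{99}

\bibitem{GH} G.~W.~Gibbons and S.~W.~Hawking, Phys.\ Rev.\ D {\bf 15}, 2738 (1977).

\bibitem{DKS} L.~Dyson, M.~Kleban and L.~Susskind, JHEP {\bf 10}, 011 (2002), hep-th/0208013.

\bibitem{AS} A.~Albrecht and L.~Sorbo, Phys.\ Rev.\ D {\bf 70}, 063528 (2004).

\bibitem{BF} R.~Bousso and B.~Freivogel, JHEP {\bf 06}, 018 (2007).

\bibitem{BCP1} K.~K.~Boddy, S.~M.~Carroll and J.~Pollack, ``De Sitter Space Without Dynamical Quantum Fluctuations,'' arXiv:1405.0298.

\bibitem{BCP2} K.~K.~Boddy, S.~M.~Carroll and J.~Pollack, ``Why Boltzmann Brains Don't Fluctuate Into Existence From the De Sitter Vacuum,'' arXiv:1505.02780.

\bibitem{NU} Y.~Nomura and T.~Ugajin, ``Physical Predictions in Closed Quantum Gravity,'' arXiv:2602.13387.

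\bibitem{Lloyd} S.~Lloyd, ``Decoherent histories approach to the cosmological measure problem,'' arXiv:1608.05672.

\bibitem{RZZ} C.~J.~Riedel, W.~H.~Zurek and M.~Zwolak, ``The Objective Past of a Quantum Universe: Redundant Records of Consistent Histories,'' arXiv:1312.0331.

\bibitem{Carroll} S.~M.~Carroll, ``Why Boltzmann Brains Are Bad,'' arXiv:1702.00850.

\bibitem{Hollands} S.~Hollands, ``Correlators, Feynman diagrams, and quantum no-hair in deSitter spacetime,'' arXiv:1010.5367.

\bibitem{MM} D.~Marolf and I.~A.~Morrison, ``The IR stability of de Sitter QFT: results at all orders,'' Phys.\ Rev.\ D {\bf 84}, 044040 (2011).

\bibitem{Fredenhagen} K.~Fredenhagen, ``A remark on the cluster theorem,'' Commun.\ Math.\ Phys.\ {\bf 97}, 461 (1985).

\bibitem{YHH} S.~Yang, J.~Hou and K.~He, ``Network nonlocality across spacetime regions: strong stability, quantized Bell values, and vacuum clustering,'' arXiv:2612.05592.

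\bibitem{Jakel} C.~D.~J\"akel, ``Cluster Estimates for Modular Structures,'' hep-th/9804017.

\bibitem{Redhead} M.~Redhead, ``More ado about nothing,'' Found.\ Phys.\ {\bf 25}, 123 (1995).

\bibitem{Riedel} C.~J.~Riedel, ``Classical Branch Structure from Spatial Redundancy in a Many-Body Wavefunction,'' arXiv:1608.05377.

\bibitem{Strasberg} P.~Strasberg, ``Redundant Records of the Past: Unifying Quantum Darwinism and Decoherent Histories,'' arXiv:2610.09845.

\bibitem{BB} H.~J.~Borchers and D.~Buchholz, ``Global Properties of Vacuum States in de Sitter Space,'' gr-qc/9803036.

\bibitem{WY} E.~P.~Wigner and M.~M.~Yanase, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 49}, 910 (1963).

\bibitem{BDL} D.~Buchholz, C.~D'Antoni and R.~Longo, ``Nuclearity and Thermal States in Conformal Field Theory,'' math-ph/0603083.

\bibitem{KS} B.~Kr\"otz and R.~J.~Stanton, ``Holomorphic extensions of representations I: Automorphic functions,'' Ann.\ Math.\ {\bf 159}, 641 (2004).

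\bibitem{FNO} J.~Frahm, K.-H.~Neeb and G.~\'Olafsson, ``Nets of standard subspaces on non-compactly causal symmetric spaces,'' arXiv:2303.10065.

\bibitem{Wolf} J.~A.~Wolf, \emph{Harmonic Analysis on Commutative Spaces} (American Mathematical Society, 2007).

\bibitem{Knapp} A.~W.~Knapp, \emph{Representation Theory of Semisimple Groups} (Princeton University Press, 1986).

\bibitem{SW} S.~J.~Summers and R.~Werner, Commun.\ Math.\ Phys.\ {\bf 110}, 247 (1987).

\bibitem{CHH} M.~Cowling, U.~Haagerup and R.~Howe, ``Almost $L^2$ matrix coefficients,'' J.\ Reine Angew.\ Math.\ {\bf 387}, 97 (1988), Theorems 1 and 2.

\bibitem{SY} A.~A.~Starobinsky and J.~Yokoyama, Phys.\ Rev.\ D {\bf 50}, 6357 (1994).

\bibitem{NR} E.~Nelson and C.~J.~Riedel, ``Classical branches and entanglement structure in the wavefunction of cosmological fluctuations,'' arXiv:1711.05719.

\bibitem{Page} D.~N.~Page, ``Is our universe decaying at an astronomical rate?,'' Phys.\ Lett.\ B {\bf 669}, 197 (2008).

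\end{thebibliography}

\end{document}
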